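\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{bekezdes}[equation]{}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\supp}{supp}

\title[Wilf's inequality and its equality case]
{Wilf's inequality and its equality case\\ (few generators below the conductor)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the question of Moscariello and Sammartano on equality in Wilf's
conjecture for numerical semigroups of embedding dimension four. More generally,
we prove both the conjecture and the predicted description of equality whenever at most
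five minimal generators are smaller than the conductor, except when these
are exactly five and there are no other minimal generators. In that remaining case
we obtain the inequality with the constant $6$ instead of $5$. We also determine
the equality cases when the conductor is at most three times the multiplicity.
For arbitrary numerical semigroups both problems remain open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $S\neq\N$ be a numerical semigroup with minimal generators
$m<a_1<\dots<a_d$. Write $e=d+1$ for its embedding dimension, $c$ for its
conductor, and $n$ for the number of elements of $S$ smaller than $c$.
Wilf's conjecture \cite{Wi} predicts that
$$W(S):=en-c\geq 0.$$
Equality holds in the following two families:
\begin{equation}\label{eq:fam}
e=2,\qquad\mbox{or}\qquad S=m\N\cup(qm+\N)\ \ \mbox{for some $q\geq 1$}.
\end{equation}
Moscariello and Sammartano asked whether there are any other
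cases of equality \cite[Question 8]{MS}.

The inequality was proved for $e\leq 3$ in \cite{FGH}, for $c\leq 2m$ in \cite{Ka},
for $c\leq 3m$ in \cite{El1}, and for $3e\geq m$ in \cite{El2}.
The closest earlier work is the recent article of Svoray \cite{Sv}. He shows that
only finitely many semigroups outside (\ref{eq:fam}) satisfy $W\leq 0$, with a bound
far too large for an enumeration. Let $p$ denote the number of minimal generators
smaller than $c$. Svoray also proves that $W\geq 0$ if $p\leq 4$, in particular if $e=4$.
He notes that his proof leaves open whether $W=0$ can occur when $e=4<m$.

\subsection{}
We exclude this possibility, and we extend the range in which the inequality itself is known.

\begin{theorem}\label{th:A}
Assume that $p\leq 4$, or that $p=5$ and $e\geq 6$. Then $W(S)\geq 0$, with equality
only in the cases (\ref{eq:fam}). In particular, the question of Moscariello and
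Sammartano has the predicted answer for $e=4$.

If $p=e=5$, then $6n>c$.
\end{theorem}

The last statement falls short of Wilf's conjecture for $e=5$. It can be compared with
the general bound $n/c\geq 2/(e^2-e+2)$ of Hellus, Rechenauer and Waldi
(see \cite[\S1]{Sv}), which gives $11n\geq c$.

The second theorem settles the equality question in the range of \cite{El1}. Recall that
an element $s\in S$ is an {\it Ap\'ery element} if $s-m\notin S$.

\begin{theorem}\label{th:B}
Assume that $c\leq 3m$, or that no Ap\'ery element is a sum of three non-zero
elements of $S$. Then $W(S)\geq0$, with equality only in the cases (\ref{eq:fam}).
\end{theorem}

We work with Zhai's presentation of the Ap\'ery elements as weighted lattice points \cite{Zh}.
Two techniques are taken from \cite[Lemmas 2.6 and 2.7]{Sv}: summation along coordinate lines,
and the counting of coincidences among the residues of certain shifted lattice points.
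We reprove the versions that we need. Along the way this reproves the inequalities
of Eliahou and Svoray contained in the two theorems. The new assertions are the
strict inequalities for $4\leq e<m$ and the statements for $p=5$. No computer calculation is used.

\subsection{}
The note is organized as follows.

Section 2 introduces the weighted lattice points and gives two formulae for $W$.

Section 3 contains the proof of Theorem \ref{th:B}.

In section 4 we estimate the boundary term of these formulae when $p$ is small.

In section 5 we prove Theorem \ref{th:A}. For $e=4$ the boundary estimate alone does not
suffice, and we supplement it by an analysis of carries modulo $m$.

\section{Preliminaries. The Ap\'ery diagram and its weights}

\subsection{The diagram} \cite{Zh,Sv}

\begin{bekezdes}\label{bek:triv} {\bf The known cases.}
If $e=2$ then $c=2n$, hence $W=0$. If $e=m$, set $q=\lceil c/m\rceil$. Then $n\geq q$, and
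$W=m(n-q)+(qm-c)\geq 0$, with equality exactly for the second family in (\ref{eq:fam}).
If $e=3<m$ then $W>0$, see \cite[Lemma 2.5]{Sv}. Since always $e\leq m$, in both theorems
it remains to treat $4\leq e<m$.
\end{bekezdes}

\begin{bekezdes} {\bf The lattice points.}
Let $E_1,\dots,E_d$ be the standard basis of $\mathbb Z^d$, which we order coordinatewise.
Put $w(x)=\sum_i a_ix_i$, and write $x\equiv y$ if $m$ divides $w(x-y)$.
For $x\in\N^d$ let $|x|=\sum_ix_i$, and let $s(x)$ be the cardinality of
$\supp x=\{i:x_i>0\}$.

In each of the $m$ classes of $\N^d$ choose the vector of least weight $w$, breaking ties
lexicographically. Let $\Lambda$ be the set of chosen vectors. Then $w$ maps $\Lambda$
bijectively onto the set of Ap\'ery elements, and
\begin{equation}\label{eq:inj}
x,y\in\Lambda,\ \ x\equiv y\quad\Rightarrow\quad x=y.
\end{equation}
The rule of choice is compatible with addition. Hence $\Lambda$ is a down-set: if
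$0\leq y\leq x$ and $x\in\Lambda$ then $y\in\Lambda$. It contains $0$ and every $E_i$.

A {\it line} in direction $i$ is a non-empty subset of $\Lambda$ obtained by fixing all the
coordinates except the $i$th one. Its smallest point is its {\it base}, and its largest
point is its {\it top}. The top of the line in direction $i$ through $x$ is denoted by $t_i(x)$.
We say that $x\in\Lambda$ is {\it blocked} in direction $i$ if $x+E_i\notin\Lambda$.
\end{bekezdes}

\begin{bekezdes} {\bf The weights.}
The largest Ap\'ery element is $M=c+m-1$. For $x\in\Lambda$ define integers $f(x)\geq0$
and $\rho(x)$ by
$$M-w(x)=mf(x)+\rho(x),\qquad 0\leq\rho(x)<m.$$
Then $\rho:\Lambda\to\{0,\dots,m-1\}$ is a bijection. Counting in each residue class gives
\begin{equation}\label{eq:ng}
n=\sum_{x\in\Lambda}f(x),\qquad c-n=\sum_{x\in\Lambda}\lfloor w(x)/m\rfloor.
\end{equation}
Since every $a_i$ exceeds $m$, we also have
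\begin{equation}\label{eq:height}
f(y)\geq |x-y|\qquad\mbox{for $y\leq x$ in $\Lambda$}.
\end{equation}
For $x\in\Lambda\setminus\{0\}$ let $\xi(x)\in\{1,\dots,m-1\}$ be the residue of $-w(x)$
modulo $m$. Each of these values is taken exactly once.
\end{bekezdes}

\subsection{Two formulae for $W$}

\begin{definition}
A pair $(x,i)$ with $x\in\Lambda$ and $x_i>0$ is a {\it carry} if
$\rho(t_i(x))\geq\xi(x_iE_i)$. We set
$$\Omega=\sum_{x\in\Lambda}\sum_{i=1}^d f(t_i(x)),\qquad
R=\sum_{x\in\Lambda\setminus\{0\}}(s(x)-1),$$
$$\Sigma_1=\sum_{x\in\Lambda\setminus\{0\}}\frac1m
\Big(\sum_{i\in\supp x}\xi(x_iE_i)-\xi(x)\Big),\qquad
\Sigma_2=\#\{\mbox{carries}\}.$$
\end{definition}

The contribution of each $x$ to $\Sigma_1$ is a non-negative integer.

\begin{proposition}
One has
\begin{align}
W&=\Omega-R+\Sigma_1+\Sigma_2,\label{eq:W1}\\
W&=\Omega+\sum_{x\in\Lambda}\Big(f(x)+\sum_ix_i\Big\lfloor\frac{\rho(x)+a_i}{m}\Big\rfloor
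-\Big\lfloor\frac{c+\rho(x)}{m}\Big\rfloor\Big).\label{eq:W2}
\end{align}
\end{proposition}

\begin{proof}
The map $x\mapsto t_i(x)-x_iE_i$ reverses each line in direction $i$, so it permutes $\Lambda$.
Summing $f$ over its values, and then over $i$, we get
$$dn=\Omega+\sum_x\sum_{i\in\supp x}\Big\lfloor\frac{\rho(t_i(x))+a_ix_i}{m}\Big\rfloor.$$
The last integer part equals $(a_ix_i+\xi(x_iE_i))/m$ if $(x,i)$ is a carry, and it is one less
otherwise. For $x\neq0$ we have $\lfloor w(x)/m\rfloor=(w(x)+\xi(x))/m-1$.
Now (\ref{eq:W1}) follows from $W=dn-(c-n)$ and (\ref{eq:ng}).

Summation by parts along the lines gives (cf. \cite[(2.4)]{Sv})
$$dn=\Omega+\sum_x\sum_{i\in\supp x}x_i\big(f(x-E_i)-f(x)\big)
=\Omega+\sum_x\sum_ix_i\Big\lfloor\frac{\rho(x)+a_i}{m}\Big\rfloor.$$
Add $n=\sum_xf(x)$ and subtract $c=\sum_{\rho=0}^{m-1}\lfloor(c+\rho)/m\rfloor$ to obtain
(\ref{eq:W2}).
\end{proof}

\section{The case of small conductor}

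\subsection{The vanishing of $\Omega$}

\begin{lemma}\label{lem:Omega}
If $3\leq e<m$ then $\Omega>0$.
\end{lemma}

\begin{proof}
Assume that $\Omega=0$. By (\ref{eq:height}) every top is a maximal point of $\Lambda$.
That is, non-maximal points are not blocked in any direction. Consider the pairs $(y,i)$ with $y$
non-maximal and $y_i=0$. They correspond to the lines with at least two points.
Counting these lines by their tops, we see that there are $\sum_bs(b)$ pairs,
where $b$ runs over the maximal points.

Send $(y,i)$ to the point $b\in\Lambda$ with $b\equiv y-E_i$. Then $b+E_i\notin\Lambda$ by
(\ref{eq:inj}), so $b$ is maximal. If $(y',j)$ has the same image, then
$y+E_j\equiv y'+E_i$. Both vectors are in $\Lambda$, hence they are equal. Since $y_i=0$,
this forces $i=j$ and $y=y'$. So the map is injective.

As $s(b)\geq1$ for each maximal $b$, it follows that $s(b)=1$ for all of them.
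Therefore $E_i+E_j\notin\Lambda$ for $i\neq j$. Since $d\geq2$, every $E_i$ is blocked in some
direction, hence maximal. Thus $\Lambda=\{0,E_1,\dots,E_d\}$ and $m=e$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}
By \ref{bek:triv} and Lemma \ref{lem:Omega} it is enough to show that every $x$ contributes
non-negatively to the sum in (\ref{eq:W2}). Set
$T=f(x)+\sum_ix_i\lfloor(\rho(x)+a_i)/m\rfloor$. We need $T\geq\lfloor(c+\rho(x))/m\rfloor$.

If $|x|\leq1$ then $T=\lfloor M/m\rfloor$, and $M\geq c+\rho(x)$.

If $|x|=2$ then
$$mT\geq mf(x)+2\rho(x)+w(x)-2(m-1)=c+\rho(x)-(m-1),$$
which gives the claim, since $T$ is an integer.

If $|x|\geq3$ then the hypothesis forces $c\leq3m$. Hence
$T\geq3\geq\lfloor(c+\rho(x))/m\rfloor$. \qed

\section{The boundary estimate}\label{s:bound}

\subsection{Notations}\label{ss:not}
In this section $r\in\{3,4\}$ is an integer such that $r\leq d$ and $a_l\geq c$ for all $l>r$.
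Put $k=d-r$ and $\Lambda_0=\Lambda\cap\N^r$. If $l>r$ and $x\neq0$ then $w(x+E_l)>M$. Hence
$$\Lambda=\Lambda_0\sqcup\{E_{r+1},\dots,E_d\},$$
and a point of $\Lambda_0$ is maximal in $\Lambda_0$ if and only if it is maximal in $\Lambda$.
From now on, points and lines are those of $\Lambda_0$, and directions belong to
$\{1,\dots,r\}$, unless we say otherwise.

Let $I_s$, respectively $B_s$, be the number of non-maximal, respectively maximal, points $x$
with $s(x)=s$. Let $\cB$ be the set of pairs $(y,j)$ such that $y$ is non-maximal and
blocked in direction $j$. Note that $y\neq0$ in such a pair. If $\beta(y)$ is the number of
directions in which $y$ is blocked, we put
$$D=\sum_{y\ \text{non-maximal}}\max\{\beta(y)-1,0\},\qquad
F=\sum_{x\in\Lambda_0\setminus\{0\}}f(x).$$
A pair $(y,j)\in\cB$ determines a line with $y_j+1$ points, whose top has $f\geq1$.
In each of the $k$ directions $l>r$, every non-zero point is its own top. Therefore
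\begin{equation}\label{eq:Om}
\Omega\geq\sum_{(y,j)\in\cB}(y_j+1)+kF.
\end{equation}

\subsection{Coincidences of residues}
The next statement is a variant of \cite[Lemma 2.7]{Sv}, in which we keep track of the
residues that can actually occur.

\begin{lemma}\label{lem:coll}
$\displaystyle\sum_{(y,j)\in\cB}\big(r-s(y+E_j)\big)\ \geq\ \sum_{s\geq1}(s-1)B_s+D-k.$
\end{lemma}

\begin{proof}
Let $\cP$ be the set of pairs $(y,i)$ with $y$ non-maximal and $y_i=0$. Counting the lines by
their bases and by their tops gives
$$|\cP|+\sum_s(r-s)B_s=|\cB|+r\sum_sB_s.$$
Thus $|\cP|=|\cB|+\sum_ssB_s$.

Send $(y,i)\in\cP$ to the element $g\in\Lambda$ with $g\equiv y-E_i$. By (\ref{eq:inj}),
$g+E_i\notin\Lambda$. So $g$ is a maximal point of $\Lambda_0$, or one of the $k$ vectors $E_l$
with $l>r$, or one of the $|\cB|-D$ non-maximal points which are blocked in some direction.
Consequently, the number of unordered pairs of distinct elements of $\cP$ with a common image is at least
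$$|\cP|-\Big(\sum_sB_s+k+|\cB|-D\Big)=\sum_s(s-1)B_s+D-k.$$

Let $\{(y,i),(y',j)\}$ be such a pair. Then $i\neq j$ by (\ref{eq:inj}). The vectors $y+E_j$ and
$y'+E_i$ are congruent, and their $i$th coordinates differ. So they cannot both lie in $\Lambda$.
After exchanging the two elements if necessary, $(y,j)\in\cB$ and $i\notin\supp(y+E_j)$.
The triple $(y,j,i)$ determines $y'$, again by (\ref{eq:inj}). The number of such triples is the
left hand side of the statement.
\end{proof}

\subsection{Corners and special pairs}
A {\it corner} is a minimal element of $\N^r\setminus\Lambda_0$. A vector of $\N^r$ is {\it full}
if all its $r$ coordinates are positive. The following argument is standard for diagrams of
this kind, cf. \cite{DF} and \cite[Lemma 2.5]{Sv}.

\begin{lemma}\label{lem:corner}
There are at most $k+1$ full corners.
\end{lemma}

\begin{proof}
Let $z$ be a full corner and take $g\in\Lambda$ with $g\equiv z$. If $g_i>0$ for some $i\leq r$,
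then $z-E_i$ and $g-E_i$ contradict (\ref{eq:inj}). Hence $g\in\{0,E_{r+1},\dots,E_d\}$.
If $z,z'$ are congruent full corners, then $z-\min\{z,z'\}$ and $z'-\min\{z,z'\}$ are congruent
elements of $\Lambda$. So $z=z'$.
\end{proof}

\begin{definition}
Let $b$ be a full maximal point and $j$ a direction. The pair $(b,j)$ is {\it ordinary} if
$b-b_hE_h$ is blocked in direction $j$ for some $h\neq j$. Otherwise it is {\it special}.
Let $\sigma$ be the number of special pairs, and let $U$ be the sum of the numbers $b_j$ over
all special pairs $(b,j)$.
\end{definition}

If $(b,j)$ is special, then any corner $z\leq b+E_j$ is full, and
\begin{equation}\label{eq:special}
z_j=b_j+1,\qquad z_i\leq b_i\quad(i\neq j).
\end{equation}
Indeed, (\ref{eq:special}) follows from $z\not\leq b$. If $z_h=0$, then $h\neq j$ and
$z\leq b-b_hE_h+E_j$, so the pair would be ordinary.

\begin{lemma}\label{lem:U}
(a) One has $\sigma\leq I_{r-1}$ and $U\leq\sigma+(k+1)I_r$.

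(b) If $r=3$ and $k=0$, then $U\leq I_3+1$.

(c) If $r=4$, then at least $\sigma$ points satisfy both $s(x)\geq2$ and $f(x)\geq2$.
\end{lemma}

\begin{proof}
(a) The number $U$ counts the points strictly below $b$ on the line in direction $j$,
for all special pairs $(b,j)$. The base of such a line is non-maximal, has $s=r-1$, and determines
$(b,j)$. The other counted points are full and non-maximal. Suppose that a full point $x$ is counted
in direction $j$. By (\ref{eq:special}) there is a full corner which exceeds $x$ in the $j$th
coordinate and in no other. So different directions require different corners. By
Lemma \ref{lem:corner}, $x$ is counted at most $k+1$ times.

(b) We may assume that $U>0$. Let $z$ be the unique full corner, and $\sigma_j$ the number of
special pairs with direction $j$. Set $J=\{j:\sigma_j>0\}$. For $j\in J$ we have $z_j\geq2$,
and $U=\sum_{j\in J}\sigma_j(z_j-1)$. We list three families of full non-maximal points.

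First, take the points $b-tE_j$, where $(b,j)$ is special and $1\leq t\leq z_j-2$.
There are $U-\sum_{j\in J}\sigma_j$ of them.

Second, for fixed $j\in J$ the $\sigma_j$ corresponding points $b$ form an antichain in the plane
$x_j=z_j-1$. Order them by one of the two remaining coordinates, and take the coordinatewise
minima of consecutive ones. This gives $\sigma_j-1$ points in the same plane.

Third, take the $\binom{|J|}{2}$ points $z-E_i-E_j$, where $i,j\in J$ are distinct.

In the first two families $j$ is the only index with $x_j<z_j$, and the value of $x_j$ tells
the two families apart. In the third one there are two such indices. Hence all the listed
points are distinct, and $I_3\geq U-|J|+\binom{|J|}2\geq U-1$.

(c) Read the indices modulo $4$, and send a special pair $(b,j)$ to
$x=b-b_jE_j-E_{j+1}$. Then $s(x)\geq2$, and $f(x)\geq2$ by (\ref{eq:height}).
The set of vanishing coordinates of $x$ is $\{j\}$ or $\{j,j+1\}$. It determines $j$, and then
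$b=t_j(x+E_{j+1})$. So the map is injective.
\end{proof}

\subsection{The estimate}

\begin{proposition}
With the notations above,
\begin{align}
\Omega-R&\geq I_3-U+D+k(F-1)&&\mbox{if $r=3$},\label{eq:r3}\\
\Omega-R&\geq I_4-U-I_1-I_2-I_3+k(F-1)&&\mbox{if $r=4$}.\label{eq:r4}
\end{align}
\end{proposition}

\begin{proof}
We have $R=\sum_{s\geq1}(s-1)(I_s+B_s)$. Put $\gamma(y,j)=y_j+1+s(y+E_j)-r$.
Then (\ref{eq:Om}) and Lemma \ref{lem:coll} give
\begin{equation}\label{eq:gamma}
\Omega-R\geq\sum_{(y,j)\in\cB}\gamma(y,j)+D-\sum_{s\geq1}(s-1)I_s+k(F-1).
\end{equation}
We separate the pairs according to the value of $s(y+E_j)$.

Call a line {\it inner} if its $r-1$ fixed coordinates are positive. A point with $s=r-1$ lies on
one inner line, a full point on $r$ of them, and the other points on none. So the sum of the
cardinalities of the inner lines is $I_{r-1}+B_{r-1}+r(I_r+B_r)$. Those with a maximal top
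contribute $B_{r-1}+\sum_b(|b|+r)$, where $b$ runs over the full maximal points.
The other inner lines correspond to the pairs in $\cB$ with $s(y+E_j)=r$, and for these
$\gamma$ is the cardinality of the line. Hence these pairs contribute
$I_{r-1}+rI_r-\sum_b|b|$.

If $s(y+E_j)=r-1$, then $\gamma(y,j)=y_j\geq0$. Each ordinary pair $(b,j)$ provides such an
element $(b-b_hE_h,j)$ of $\cB$, with $\gamma=b_j$. This element determines $h$ and $b$.
So these pairs contribute at least $\sum_b|b|-U$.

Altogether, the pairs with $s(y+E_j)\geq r-1$ contribute at least $I_{r-1}+rI_r-U$.

For $r=3$ the remaining pairs have $y=y_jE_j\neq0$ and $\gamma=y_j-1\geq0$.
Now (\ref{eq:gamma}) gives (\ref{eq:r3}).

For $r=4$ the remaining pairs satisfy $\gamma\geq-1$, and $\gamma<0$ is possible only if $s(y)=1$.
A non-maximal point $y$ with $s(y)=1$ therefore contributes at least $-\beta(y)$ to the sum of the
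$\gamma$'s, and at least $\beta(y)-1$ to $D$. So the remaining pairs and $D$ together contribute at
least $-I_1$. Now (\ref{eq:gamma}) gives (\ref{eq:r4}).
\end{proof}

\section{The proof of Theorem \ref{th:A}}

By \ref{bek:triv} we may assume that $4\leq e<m$. Then some $E_i$ is not maximal.
Hence $I_1\geq1$ whenever the notations of \ref{ss:not} apply.

\subsection{Embedding dimension four}
Take $r=3$ and $k=0$, so that $\Lambda_0=\Lambda$. By (\ref{eq:W1}) and (\ref{eq:r3}),
\begin{equation}\label{eq:four}
W\geq(I_3-U)+D+\Sigma_1+\Sigma_2.
\end{equation}
We show that $W>0$.

\begin{bekezdes} {\bf Case A.} Assume that there is a full maximal point $b$.
By Lemma \ref{lem:U}(b) it is enough to prove that $D+\Sigma_1+\Sigma_2\geq2$.

There is at most one full corner. So by (\ref{eq:special}) at most one of the three pairs $(b,j)$
is special. Let $(b,j)$ be ordinary, and let $y=b-b_hE_h$ be blocked in direction $j$, where $h\neq j$.
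Then $t_j(y)=y$ and $t_h(b)=b$. Write $\xi_i=\xi(b_iE_i)$.

Suppose first that neither $(y,j)$ nor $(b,h)$ is a carry. This means that $\rho(y)<\xi_j$ and
$\rho(b)<\xi_h$. Since $\rho(b)$ is the residue of $\rho(y)+\xi_h$, the second inequality gives
$\rho(y)+\xi_h\geq m$. By the first one, $\xi_j+\xi_h>m$. Hence the two distinct points
$b_jE_j+b_hE_h$ and $b$ both contribute to $\Sigma_1$, and $\Sigma_1\geq2$.

So we may assume that, for two ordinary directions $j\neq j'$, each of the sets
$$\{(y,j),(b,h)\},\qquad\{(y',j'),(b,h')\}$$
contains a carry. If $h\neq h'$, these sets are disjoint, and $\Sigma_2\geq2$.
If $h=h'$, then $y=y'$ is a non-maximal point blocked in two directions. So $D\geq1$ and
$\Sigma_2\geq1$.
\end{bekezdes}

\begin{bekezdes} {\bf Case B.} Assume that there is no full maximal point. Then $I_3=U=0$.
Suppose that $W\leq0$. By (\ref{eq:four}) we get $D=\Sigma_1=\Sigma_2=0$. In particular,
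\begin{equation}\label{eq:add}
\xi(x)=\sum_{i\in\supp x}\xi(x_iE_i)\qquad\mbox{for all $x\in\Lambda\setminus\{0\}$}.
\end{equation}
Thus the point $v$ with $\xi(v)=1$ has the form $v=v_iE_i$. Since there are no carries,
$\rho(t_i(x))=0$ for every $x\in\Lambda$ with $x_i=v_i$. As $\rho$ is injective, all these points
lie on one line in direction $i$, so $v$ is the only one. Hence $v$ is blocked in the two directions
other than $i$. Since $D=0$, it is maximal, and therefore $\rho(v)=0$.

The difference $\rho-\xi$ is constant modulo $m$. Evaluating it at $v$, we obtain
$\rho(x)=\xi(x)-1$ for all $x\neq0$. Let $b$ be maximal and $j\in\supp b$. The pair $(b,j)$ is not a
carry, so $\xi(b)\leq\xi(b_jE_j)$. By (\ref{eq:add}) this gives $s(b)=1$.

Thus $\Lambda$ lies on the coordinate axes, and each $E_j$ is blocked in two directions.
Since $D=0$, each $E_j$ is maximal. Then $m=4$, contrary to $e<m$.
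\end{bekezdes}

\begin{example}
The terms $\Sigma_1,\Sigma_2$ cannot be dropped from this argument. For
$S=\langle9,10,12,13\rangle$ the Ap\'ery elements are $0,10,12,13,20,23,24,25,26$.
Here $c=18$, $n=5$ and $\Omega=R=2$. The whole value $W=2$ comes from $\Sigma_1$.
\end{example}

\subsection{The case $p\leq4$, $e\geq5$}
Take $r=3$, so that $k\geq1$. We have $F\geq I_1+I_2+I_3$ by (\ref{eq:height}), and
$U\leq I_2+(k+1)I_3$ by Lemma \ref{lem:U}(a). Hence (\ref{eq:W1}) and (\ref{eq:r3}) give
$$W\geq D+k(I_1-1)+(k-1)I_2.$$
If $I_1\geq2$ this is positive. If $I_1=1$, then exactly one of $E_1,E_2,E_3$ is non-maximal.
It is blocked in the directions of the other two. So $D\geq1$, and again $W>0$.

\subsection{The case $p=5$}
Take $r=4$, so that $k=e-5$. Let $A$ be the number of indices $i\leq4$ with $f(E_i)\geq2$.
Every non-maximal point has $f\geq1$. Using Lemma \ref{lem:U}(c) as well, we get
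\begin{equation}\label{eq:F}
F\geq I_1+I_2+I_3+I_4+\sigma+A.
\end{equation}
By (\ref{eq:W1}), (\ref{eq:r4}) and Lemma \ref{lem:U}(a),
\begin{equation}\label{eq:five}
W\geq k(F-1-I_4)-(I_1+I_2+I_3+\sigma).
\end{equation}

\begin{bekezdes} {\bf Case $e=5$.} Now $k=0$, and the last two inequalities give $W\geq-F$.
Therefore $6n-c=W+n\geq n-F=f(0)>0$.
\end{bekezdes}

\begin{bekezdes} {\bf Case $e\geq6$.} Since $I_1\geq1$, the coefficient of $k$ in
(\ref{eq:five}) is non-negative. Replacing $k$ by $1$ and using (\ref{eq:F}), we get $W\geq A-1$.

If some $x\in\Lambda$ satisfies $|x|\geq3$ and $s(x)\geq2$, then $A\geq2$ by (\ref{eq:height}),
and $W>0$. If $|x|\leq2$ for all $x\in\Lambda$, then $W>0$ by the proof of Theorem \ref{th:B}.

In the remaining situation $3E_i\in\Lambda$ for some $i$, and every point with $s\geq2$ is a sum of
two distinct basis vectors. Let $h\leq4$ be the number of non-maximal basis vectors.
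Then $R\leq\binom h2$ and $F\geq h$. The non-maximal point $2E_i$ is blocked in three directions.
So (\ref{eq:Om}) gives $\Omega\geq3+h>\binom h2$, and $W>0$ by (\ref{eq:W1}).
\end{bekezdes}

This completes the proof of Theorem \ref{th:A}. \qed

\end{document}
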